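\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\X}{\mathbb{X}_\alpha}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\La}{(-\Delta)^\alpha}
\newcommand{\Le}{(-\Delta)^\alpha_\epsilon}
\newcommand{\fin}{\hfill$\Box$\medskip}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\begin{center}
{\bf\Large A contraction proof of the Chen--V\'eron theorem\\[2mm]
on fractional equations with measure data}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Chen and V\'eron proved that the Dirichlet problem for
$\La u+g(u)=\nu$ in a bounded $C^2$ domain has exactly one weak
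solution when $\nu$ is a weighted Radon measure and $g$ is
nondecreasing and subcritical. We give a short proof of their theorem
in its full generality. For Lipschitz $g$, a single inequality for the
resolvent in a weighted $L^1$ norm gives existence, uniqueness and
comparison, with an estimate that does not depend on the Lipschitz
constant. The general case follows by dominated convergence. The proof
needs neither Kato's inequality nor compactness of the Green operator,
and the measure is never regularized.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Omega$ be a bounded $C^2$ domain of $\R^N$, $N\ge2$, let
$\alpha\in(0,1)$ and put $\rho(x)={\rm dist}(x,\Omega^c)$. The subject
of this note is the problem
\begin{equation}\label{P}
\begin{aligned}
\La u+g(u)&=\nu&&\text{in }\Omega,\\
u&=0&&\text{in }\Omega^c.
\end{aligned}
\end{equation}
The datum $\nu$ belongs, for some $\beta\in[0,\alpha]$, to the space
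$\M(\Omega,\rho^\beta)$ of Radon measures with
$\int_\Omega\rho^\beta d|\nu|<\infty$. The operator is
$\La u(x)=\lim_{\epsilon\to0^+}\Le u(x)$, where
\begin{equation}\label{Le}
\Le u(x)=\int_{|y|>\epsilon}\frac{u(x)-u(x+y)}{|y|^{N+2\alpha}}dy
=-\frac12\int_{|y|>\epsilon}\frac{\delta(u,x,y)}{|y|^{N+2\alpha}}dy
\end{equation}
and $\delta(u,x,y)=u(x+y)+u(x-y)-2u(x)$.

For second order operators, integrable data were treated by Brezis and
Strauss \cite{BS}, bounded measures by B\'enilan and Brezis \cite{BB},
and weighted measures by V\'eron \cite{V}. Problem (\ref{P}) was solved
by Chen and V\'eron \cite{CV}, whose notion of solution we keep.

\begin{definition}\label{def}
Let $\X$ be the set of all $\xi\in C(\R^N)$ such that
\smallskip

\noindent (i) $\xi$ is supported in $\bar\Omega$;
\smallskip

\noindent (ii) $\La\xi$ is defined at each point of $\Omega$ and is
bounded there;
\smallskip

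\noindent (iii) for all small $\epsilon>0$, the functions $|\Le\xi|$
are dominated a.e.\ in $\Omega$ by one element of
$L^1(\Omega,\rho^\alpha dx)$.
\smallskip

\noindent A weak solution of (\ref{P}) is a function
$u\in L^1(\Omega)$ with $g(u)\in L^1(\Omega,\rho^\alpha dx)$ and
$$
\int_\Omega\big(u\La\xi+g(u)\xi\big)dx=\int_\Omega\xi\,d\nu
\qquad\text{for every }\xi\in\X.
$$
\end{definition}

Write $G$ for the Green kernel of $\La$ in $\Omega$ and
$\G[\nu](x)=\int_\Omega G(x,y)d\nu(y)$. A function $f$ is identified
with the measure $f\,dx$ on $\Omega$. The critical exponent is
\begin{equation}\label{k}
k_{\alpha,\beta}=\min\Big\{\frac N{N-2\alpha},\,
\frac{N+\alpha}{N-2\alpha+\beta}\Big\}>1.
\end{equation}
The first number realizes the minimum exactly when
$\beta\le\frac{N-2\alpha}N\alpha$, so this is the exponent of
\cite{CV}. We prove the following statement, which is
\cite[Th 1.1]{CV}.

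\begin{theorem}\label{main}
Let $\Omega$ and $\alpha$ be as above and $\beta\in[0,\alpha]$. Suppose
that $g:\R\to\R$ is continuous and nondecreasing, that $rg(r)\ge0$ on
$\R$, and that
\begin{equation}\label{sub}
\int_1^\infty\big(g(s)-g(-s)\big)s^{-1-k_{\alpha,\beta}}ds<\infty.
\end{equation}
Then to each $\nu\in\M(\Omega,\rho^\beta)$ there corresponds exactly
one weak solution $u_\nu$ of (\ref{P}). If $\nu\le\nu'$, then
$u_\nu\le u_{\nu'}$ a.e. Moreover, if $\nu=\nu_+-\nu_-$ is the Jordan
decomposition,
\begin{equation}\label{bounds}
-\G[\nu_-]\le u_\nu\le\G[\nu_+]\qquad\text{a.e.\ in }\Omega.
\end{equation}
\end{theorem}

The proof in \cite{CV} goes from $L^2$ data, handled by maximal
monotone operators, to $L^1$ data and then to measures. It relies on the
boundary regularity theory of \cite{RS}, a Kato inequality, fractional
Sobolev estimates and a compact embedding. Later authors work with the
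integral form of the equation and with wider classes of operators. The
closest treatment is that of Huynh and Nguyen \cite{HN}. They avoid
Sobolev embeddings by deriving the compactness of $\G$ from the
Riesz--Fr\'echet--Kolmogorov theorem, and obtain uniqueness from Kato
inequalities proved through variational solutions. Klimsiak
\cite{K1,K2} uses probabilistic potential theory and the method of sub-
and supersolutions. Related problems are solved with Schauder's theorem
in \cite{BJK,BVW}.

None of these tools is needed here. If $g$ has Lipschitz constant
$\lambda$, we write (\ref{P}) as
$$
u=\G_\lambda[\nu+\lambda u-g(u)],\qquad
\G_\lambda=\big(\La+\lambda\big)^{-1}.
$$
The right-hand side preserves order, and it is a strict contraction of
$L^1(\Omega)$ for the weight $1+\lambda\G[1]$, whatever the measure
$\nu$. When the same inequality is applied to two fixed points, the
terms containing $\lambda$ cancel. The estimate that remains shows that
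the solutions for Lipschitz approximations of $g$ form a Cauchy
sequence, and that every weak solution of (\ref{P}) is its limit.

The idea of combining the Yosida approximation of $g$ with a fixed point
argument for the resolvent comes from Brezis and Strauss \cite{BS}, who
used it for integrable data. What we add is the observation that, with
the above weight, it applies directly to weighted measures and replaces
both compactness and Kato's inequality. We also show that $\X$ can be
handled without boundary regularity theory. From the literature we use
only three classical properties of $G$, stated in Section 2.1. No
result of \cite{CV} is assumed.

Section 2 establishes the integrability of $g(\pm\G[|\nu|])$ and turns
Definition \ref{def} into an integral equation. Section 3 solves this
equation.

\section{Linear estimates}

\subsection{The Green kernel}

Let $\Gamma(x)=c_{N,\alpha}|x|^{2\alpha-N}$ be the fundamental solution
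of $\La$. Thus $\La\Gamma=0$ in $\R^N\setminus\{0\}$ and
$\La(\Gamma*\psi)=\psi$ for $\psi\in C_c^\infty(\R^N)$. We set
$G(x,y)=0$ for $x\notin\Omega$. The letter $C$ denotes a positive
constant that may change from line to line. We use the following facts.
\medskip

\noindent{\bf (G1)} \cite[Sec 2]{BGR} One has
$G(x,y)=\int_0^\infty p_t(x,y)dt$, where the Dirichlet heat kernel $p_t$
is nonnegative, symmetric, and satisfies
$\int_\Omega p_t(x,z)p_s(z,y)dz=p_{t+s}(x,y)$.
\medskip

\noindent{\bf (G2)} \cite[Ch IV]{La} For $y\in\Omega$ and
$x\in\R^N\setminus\{y\}$,
$$
G(x,y)=\Gamma(x-y)-\int_{\Omega^c}\Gamma(x-z)\,d\omega_y(z),
$$
where the harmonic measure $\omega_y$ is a probability on $\Omega^c$
depending measurably on $y$.
\medskip

\noindent{\bf (G3)} \cite{CS,Ku} For distinct $x,y\in\Omega$,
$$
G(x,y)\le\frac C{|x-y|^{N-2\alpha}}
\min\Big\{1,\frac{\rho(y)}{|x-y|}\Big\}^\alpha.
$$

Put $\eta=\G[1]$. By symmetry, (G3) and Tonelli's theorem,
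\begin{equation}\label{eta}
0\le\eta\le C\rho^\alpha,\qquad
\int_\Omega\G[|\mu|]dx=\int_\Omega\eta\,d|\mu|.
\end{equation}
Hence $\G$ is bounded from $\M(\Omega,\rho^\alpha)$ into $L^1(\Omega)$.
Since $\rho$ is bounded, $\M(\Omega,\rho^\alpha)$ contains both
$L^1(\Omega)$ and $\M(\Omega,\rho^\beta)$.

For $\lambda>0$, let $\G_\lambda$ be the operator with kernel
$G_\lambda=\int_0^\infty e^{-\lambda t}p_t\,dt$, so that
$0\le G_\lambda\le G$. By (G1), both $\lambda\G_\lambda\G$ and
$\lambda\G\G_\lambda$ have the kernel
$$
\int_0^\infty\!\!\int_0^\infty\lambda e^{-\lambda t}p_{t+s}\,ds\,dt
=\int_0^\infty(1-e^{-\lambda t})p_t\,dt.
$$
This gives the resolvent identity
\begin{equation}\label{res}
\G=\G_\lambda+\lambda\G_\lambda\G=\G_\lambda+\lambda\G\G_\lambda
\qquad\text{on }\M(\Omega,\rho^\alpha).
\end{equation}
Integrating its second form over $\Omega$ and using (\ref{eta}), we get
\begin{equation}\label{key}
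\int_\Omega(1+\lambda\eta)\,\G_\lambda[\mu]\,dx=\int_\Omega\eta\,d\mu
\qquad\text{for }0\le\mu\in\M(\Omega,\rho^\alpha).
\end{equation}

\subsection{A Marcinkiewicz estimate}

Condition (\ref{sub}) enters only through the next proposition. Its
proof is a shortened form of the level set method of \cite{BV} and
\cite[Prop 2.2]{CV}. We write $\tilde g(s)=g(s)-g(-s)$. This function is
nondecreasing, and $|g(r)|\le\tilde g(s)$ whenever $|r|\le s$.

\begin{proposition}\label{integ}
Under the assumptions of Theorem \ref{main},
$\tilde g(\G[|\nu|])\in L^1(\Omega,\rho^\alpha dx)$ for every
$\nu\in\M(\Omega,\rho^\beta)$.
\end{proposition}
{\bf Proof.} Let $k=k_{\alpha,\beta}$, $w=\G[|\nu|]$ and
$M=\int_\Omega\rho^\beta d|\nu|$. We may suppose $M>0$, and we let
constants depend on $M$. Then $\sigma=M^{-1}\rho^\beta|\nu|$ is a
probability and $w=\int_\Omega K(\cdot,y)d\sigma(y)$, where
$$
K(x,y):=\frac{M\,G(x,y)}{\rho(y)^\beta}
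\le C|x-y|^{2\alpha-N}\big(\rho(y)+|x-y|\big)^{-\beta}
$$
by (G3) and $\beta\le\alpha$.

Fix $y\in\Omega$ and $s>0$ such that
$A=\{x\in\Omega\setminus\{y\}:K(x,y)>s\}$ is not empty. Put
$r=\sup_{x\in A}|x-y|$ and $d=\rho(y)+r$. Then
$s\le Cr^{2\alpha-N}d^{-\beta}$, $|A|\le Cr^N$, and $\rho\le d$ on $A$.
Since $r\le d\le2\,{\rm diam}\,\Omega$,
$$
s^k\int_A\rho^\alpha dx\le Cr^{N-(N-2\alpha)k}d^{\alpha-\beta k}
\le Cd^{N+\alpha-(N-2\alpha+\beta)k}\le C.
$$
The last two steps use, in turn, the two upper bounds on $k$ given by
(\ref{k}). Integration over the levels above $s$ yields
$\int_\Omega(K(x,y)-s)_+\rho^\alpha(x)dx\le Cs^{1-k}$, uniformly in $y$.
By Jensen's inequality,
$(w-s)_+\le\int_\Omega(K(\cdot,y)-s)_+d\sigma(y)$, and so
$$
\int_{\{w>2s\}}\rho^\alpha dx\le\frac1s\int_\Omega(w-s)_+\rho^\alpha dx
\le Cs^{-k}.
$$
Splitting $\{w>1\}$ into the sets $\{2^{j-1}<w\le2^j\}$, we obtain
$$
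\int_{\{w>1\}}\tilde g(w)\rho^\alpha dx
\le C\sum_{j\ge1}\tilde g(2^j)2^{-jk}
\le C\int_2^\infty\tilde g(s)s^{-1-k}ds<\infty.
$$
On the rest of $\Omega$ we have $\tilde g(w)\le\tilde g(1)$.\fin

\subsection{The non-homogeneous problem}

\begin{proposition}\label{lin}
Let $\mu\in\M(\Omega,\rho^\alpha)$ and $u\in L^1(\Omega)$. Then
$u=\G[\mu]$ a.e.\ if and only if
\begin{equation}\label{weaklin}
\int_\Omega u\La\xi\,dx=\int_\Omega\xi\,d\mu
\qquad\text{for every }\xi\in\X.
\end{equation}
\end{proposition}

The proof rests on two lemmas which identify test functions with Green
potentials. In the first one a crude interior estimate is enough,
because condition (iii) allows $\Le\xi$ to be as large as
$\rho^{-2\alpha}$.

\begin{lemma}\label{test1}
If $0\le\psi\in C_c^\infty(\R^N)$, then $\zeta=\G[\psi]$ belongs to $\X$
and $\La\zeta=\psi$ in $\Omega$. In particular, $\eta\in\X$ and
$\La\eta=1$ in $\Omega$.
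\end{lemma}
{\bf Proof.} By (G2), $\zeta=\Gamma*\psi-\Gamma*m$ in $\R^N$, where
$m=\psi\chi_{\Omega^c}dx+\int_\Omega\psi(y)\omega_y\,dy$ is a finite
nonnegative measure on $\Omega^c$. The function $\Gamma*\psi$ is smooth
and bounded, with bounded derivatives, and
$0\le\Gamma*m\le\Gamma*\psi$ because $\zeta\ge0$. For $x\in\Omega$ and
$z\in\Omega^c$ we have $|D^2\Gamma(x-z)|\le C\rho(x)^{-2}\Gamma(x-z)$.
Therefore $\zeta\in C^2(\Omega)$ and $|D^2\zeta|\le C\rho^{-2}$. Also
$0\le\zeta\le C\rho^\alpha$ by (\ref{eta}), so $\zeta$ is continuous in
$\R^N$ and satisfies (i).

Taylor's formula for $|y|\le\rho(x)/2$, and the boundedness of $\zeta$
for the other $y$, give
$$
|\delta(\zeta,x,y)|\le C\min\{1,|y|^2\rho(x)^{-2}\}.
$$
By (\ref{Le}), $\La\zeta$ exists in $\Omega$ and
$|\Le\zeta|\le C\rho^{-2\alpha}$ for all $\epsilon>0$. This proves
(iii), since $\alpha<1$ implies $\rho^{-\alpha}\in L^1(\Omega)$.

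Finally, for $x\in\Omega$ and $z\in\Omega^c$, homogeneity gives
$$
\int_{\R^N}\frac{|\delta(\Gamma,x-z,y)|}{|y|^{N+2\alpha}}dy
=C|x-z|^{-N}\le C\rho(x)^{-N}.
$$
So Fubini's theorem applies, and
$\La(\Gamma*m)(x)=\int_{\Omega^c}\La\Gamma(x-z)dm(z)=0$. Hence
$\La\zeta=\psi$ in $\Omega$, which proves (ii). For the last assertion,
take $\psi=1$ on $\Omega$.\fin

The second lemma uses the barrier $\eta$ and the symmetry of $\Le$, in
the same way as \cite[Lemmas 2.1, 2.2]{CV}.

\begin{lemma}\label{test2}
If $\xi\in\X$ and $f=\La\xi$, then $\xi=\G[f]$ at every point of
$\Omega$.
\end{lemma}
{\bf Proof.} Let $a>\sup_\Omega|f|$. Each of the functions
$v=\pm\xi-a\eta$ is continuous, vanishes on $\Omega^c$ and satisfies
$\La v<0$ in $\Omega$. At a positive maximum of $v$, (\ref{Le}) would
give $\La v\ge0$. Thus $|\xi|\le a\eta\le C\rho^\alpha$.

Let $0\le\psi\in C_c^\infty(\Omega)$ and $\zeta=\G[\psi]$. The operator
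$\Le$ is a multiple of the identity minus the convolution with an even
integrable kernel, so
$$
\int_\Omega\xi\Le\zeta\,dx=\int_\Omega\zeta\Le\xi\,dx.
$$
Both $\xi$ and $\zeta$ satisfy (iii) and are bounded in modulus by
$C\rho^\alpha$. By dominated convergence,
$\int_\Omega\xi\psi\,dx=\int_\Omega\zeta f\,dx=\int_\Omega\G[f]\psi\,dx$.
Hence $\xi=\G[f]$ a.e. By (G2), $\G[f]$ is the continuous function
$\Gamma*(f\chi_\Omega)$ minus the potential of a finite signed measure
on $\Omega^c$. It is therefore continuous in $\Omega$, and equality
holds everywhere.\fin

\noindent{\bf Proof of Proposition \ref{lin}.} By Fubini's theorem and
Lemma \ref{test2}, every $\xi\in\X$ satisfies
$$
\int_\Omega\G[\mu]\La\xi\,dx=\int_\Omega\G[\La\xi]\,d\mu
=\int_\Omega\xi\,d\mu.
$$
So (\ref{weaklin}) holds for $\G[\mu]$. If it holds for $u$ as well, the
test functions of Lemma \ref{test1} give
$\int_\Omega(u-\G[\mu])\psi\,dx=0$ for all
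$0\le\psi\in C_c^\infty(\Omega)$, that is, $u=\G[\mu]$ a.e.\fin

\section{Proof of Theorem \ref{main}}

By Proposition \ref{lin} with $\mu=\nu-g(u)$, the weak solutions of
(\ref{P}) are the functions $u\in L^1(\Omega)$ such that
$g(u)\in L^1(\Omega,\rho^\alpha dx)$ and
\begin{equation}\label{I}
u+\G[g(u)]=\G[\nu].
\end{equation}
We begin with Lipschitz nonlinearities.

\begin{proposition}\label{lip}
Let $g$ be nondecreasing and Lipschitz, with $g(0)=0$. For each
$\nu\in\M(\Omega,\rho^\alpha)$, equation (\ref{I}) has exactly one
solution $u_\nu\in L^1(\Omega)$. It satisfies (\ref{bounds}), and for
all $\nu,\nu'\in\M(\Omega,\rho^\alpha)$,
\begin{equation}\label{comp}
\int_\Omega(u_\nu-u_{\nu'})_+dx\le\int_\Omega\eta\,d(\nu-\nu')_+,
\qquad
\int_\Omega|u_\nu-u_{\nu'}|dx\le\int_\Omega\eta\,d|\nu-\nu'|.
\end{equation}
\end{proposition}
{\bf Proof.} Let $\lambda>0$ be a Lipschitz constant of $g$ and
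$h(r)=\lambda r-g(r)$. Then $h$ is nondecreasing and
$\lambda$-Lipschitz, so $h(r)-h(s)\le\lambda(r-s)_+$. Equation
(\ref{I}) reads $(I+\lambda\G)u=\G[\nu+h(u)]$. By (\ref{res}), the
operator $I+\lambda\G$ has the inverse $I-\lambda\G_\lambda$ on
$L^1(\Omega)$, and $(I-\lambda\G_\lambda)\G=\G_\lambda$. Thus (\ref{I})
is equivalent to
$$
u=T_\nu u:=\G_\lambda[\nu+h(u)].
$$
For $u,v\in L^1(\Omega)$, the positivity of $G_\lambda$ gives
$$
(T_\nu u-T_{\nu'}v)_+\le\G_\lambda\big[(\nu-\nu')_++\lambda(u-v)_+\big],
$$
and then (\ref{key}) gives
\begin{equation}\label{one}
\int_\Omega(1+\lambda\eta)(T_\nu u-T_{\nu'}v)_+dx
\le\int_\Omega\eta\,d(\nu-\nu')_++\int_\Omega\lambda\eta\,(u-v)_+dx.
\end{equation}

Take $\nu'=\nu$, exchange $u$ and $v$, and add the two inequalities. We
find that $T_\nu$ is a contraction of $L^1(\Omega)$ for the equivalent
norm $\int_\Omega(1+\lambda\eta)|u|dx$, with ratio
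$\lambda\|\eta\|_\infty/(1+\lambda\|\eta\|_\infty)<1$. So it has a
unique fixed point $u_\nu$.

Next take $u=u_\nu$ and $v=u_{\nu'}$ in (\ref{one}). The terms
containing $\lambda$ cancel and leave the first inequality of
(\ref{comp}). The second follows by exchanging $\nu$ and $\nu'$ and
adding.

In particular, $\nu\mapsto u_\nu$ preserves order. As $u_0=0$, we have
$u_{\nu_+}\ge0$, whence
$$
u_\nu\le u_{\nu_+}=\G[\nu_+]-\G[g(u_{\nu_+})]\le\G[\nu_+].
$$
In the same way, $u_\nu\ge u_{-\nu_-}\ge-\G[\nu_-]$.\fin

\noindent{\bf Proof of Theorem \ref{main}.}
{\it Step 1: Approximation of $g$.} The hypotheses imply $g(0)=0$. Let
$J_n$ be the inverse of the increasing bijection $r\mapsto r+g(r)/n$,
and let
$$
g_n(r)=g(J_n(r))=n(r-J_n(r))
$$
be the Yosida approximation of $g$. Both $g_n(r)$ and
$nr-g_n(r)=nJ_n(r)$ are nondecreasing in $r$, so $g_n$ is $n$-Lipschitz.
Since $J_n(r)$ lies between $0$ and $r$, $g_n(r)$ lies between $0$ and
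$g(r)$. Hence $|r-J_n(r)|\le|g(r)|/n$, and
\begin{equation}\label{gn}
|g_n-g|\le|g|,\qquad g_n\to g\ \text{ locally uniformly}.
\end{equation}

Let $u_n$ be the solution given by Proposition \ref{lip} for $g_n$ and
$\nu$, so that $|u_n|\le w:=\G[|\nu|]$. Put
$$
e_n(x)=\max_{|r|\le w(x)}|g_n(r)-g(r)|.
$$
By (\ref{gn}), $e_n\le\tilde g(w)$ and $e_n\to0$ a.e. Proposition
\ref{integ} and dominated convergence give
$\int_\Omega\eta\,e_n\,dx\to0$.
\smallskip

\noindent{\it Step 2: Existence.} The function $u_m$ solves (\ref{I})
with nonlinearity $g_n$ and datum $\nu+g_n(u_m)-g_m(u_m)$. By
(\ref{comp}),
$$
\|u_m-u_n\|_{L^1(\Omega)}\le\int_\Omega\eta\,|g_n(u_m)-g_m(u_m)|dx
\le\int_\Omega\eta\,(e_n+e_m)dx.
$$
Thus $\{u_n\}$ converges in $L^1(\Omega)$ to some $u$. Along a
subsequence, $u_n\to u$ a.e., and then $g_n(u_n)\to g(u)$ a.e.\ by
(\ref{gn}). Since $|g_n(u_n)|\le\tilde g(w)$, this convergence also
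holds in $L^1(\Omega,\rho^\alpha dx)$. By (\ref{eta}) we may pass to the
limit in $u_n+\G[g_n(u_n)]=\G[\nu]$, so $u$ is a weak solution of
(\ref{P}).
\smallskip

\noindent{\it Step 3: Uniqueness.} Any weak solution $v$ of (\ref{P})
solves (\ref{I}) with nonlinearity $g_n$ and datum
$\nu+g_n(v)-g(v)\in\M(\Omega,\rho^\alpha)$. By (\ref{comp}),
$$
\|v-u_n\|_{L^1(\Omega)}\le\int_\Omega\eta\,|g_n(v)-g(v)|dx.
$$
The integrand tends to $0$ a.e.\ and is at most
$\eta|g(v)|\in L^1(\Omega)$. Therefore $v=\lim u_n=u$.
\smallskip

\noindent{\it Step 4: Monotonicity and bounds.} Inequalities
(\ref{bounds}) and (\ref{comp}) hold for each $g_n$, and their
right-hand sides do not depend on $n$. They pass to the limit in
$L^1(\Omega)$ and hence hold for $g$. If $\nu\le\nu'$, the first
inequality of (\ref{comp}) gives $u_\nu\le u_{\nu'}$ a.e.\fin

\begin{remark}\rm
Step 3 does not use (\ref{sub}), and Steps 1 and 2 use it only to know
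that $\tilde g(\G[|\nu|])\in L^1(\Omega,\rho^\alpha dx)$. So the same
proof solves (\ref{P}), without any growth condition on $g$, for every
$\nu\in\M(\Omega,\rho^\alpha)$ with this property. Compare the
admissible measures of \cite{K2}.
\end{remark}

\end{document}
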